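# The sparsity oracle inequalities for the Dantzig selector by one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Koltchinskii's sparsity oracle inequalities for the Dantzig selector with random design. The known proof uses symmetrization and the Ledoux–Talagrand contraction theorem for exponential moments. We replace both by a short induction on the sample size, whose main step is that the maximum and the minimum of two numbers add up to their sum. For the $L_2$ version of the theorem, one rounding formula replaces the block decomposition and the nets. No hypothesis is added, no conclusion is weakened, and the constants are explicit.

## 1. Statements

Let $(X,\xi),(X_1,\xi_1),\dots,(X_n,\xi_n)$ be i.i.d., where $X$ has law $\Pi$ and $\xi$ is centred and independent of $X$. We observe $X_i$ and $Y_i=f_*(X_i)+\xi_i$. Write $\Pi g=\mathbb E g(X)$ and $\Pi_ng=n^{-1}\sum_i g(X_i)$. Given functions $h_1,\dots,h_N$ with $N\ge2$, put $f_u=\sum_k u_kh_k$.

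Fix $\varepsilon\ge0$. Call $\lambda\in\mathbb R^N$ *feasible* if
$$\max_k\Big|\frac1n\sum_{i=1}^n\big(f_\lambda(X_i)-Y_i\big)h_k(X_i)\Big|\le\varepsilon .$$
The *Dantzig selector* $\hat\lambda$ of Candès and Tao [3] is any feasible vector of least $\ell_1$ norm. It is arbitrary if no vector is feasible.

We write $|u|_p$ for the $\ell_p$ norm, $\|f\|_p$ for the $L_p(\Pi)$ norm, and
$$\|\eta\|_{\psi_1}=\inf\{c>0:\mathbb Ee^{|\eta|/c}\le2\}.$$
The support of $\lambda$ is $J_\lambda$, and $d(\lambda)=|J_\lambda|$. The restriction of $u$ to $J$ is $u_J$.

As in [5], fix $A\ge1$ with $A\log N\le n$, and put
$$r=\sqrt{\frac{A\log N}{n}},\qquad K=\max_k\|h_k(X)\|_{\psi_1}.$$
We take $0<K<\infty$, as is implicit in [5].

Let $C_J=\{u:|u_{J^c}|_1\le|u_J|_1\}$. Let $\beta(J)$ and $\beta_2(J)$ be the least constants such that
$$|u_J|_1\le\beta(J)\|f_u\|_1,\qquad |u_J|_2\le\beta_2(J)\|f_u\|_2\qquad\text{for all }u\in C_J,$$
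with the value $\infty$ if there is no such constant. Given a constant $C$, define
$$\Lambda_S=\{\lambda: C\beta(J_\lambda)Kr\le1/4\}.$$
Let $\Lambda_\varepsilon$ be the set of $\lambda$ such that, for every $k$,
$$\big|\Pi\big((f_\lambda-f_*)h_k\big)\big|+Cr\Big(\|(f_\lambda-f_*)(X)h_k(X)\|_{\psi_1}+\|\xi h_k(X)\|_{\psi_1}\Big)\le\varepsilon .$$
An infimum over the empty set is $+\infty$.

The main result is Theorem 1 of [5], in which the constant $C$ was unspecified.

**Theorem 1.** *Let $C\ge8$. With probability at least $1-N^{-A}$, all of the following hold. Every feasible $\lambda\in\Lambda_S$ satisfies*
$$\|f_{\hat\lambda}-f_\lambda\|_1\le16\beta(J_\lambda)\varepsilon,\qquad |\hat\lambda-\lambda|_1\le32\beta^2(J_\lambda)\varepsilon. \tag{1}$$
*Moreover,*
$$\|f_{\hat\lambda}-f_*\|_1\le\inf_{\lambda\in\Lambda_\varepsilon\cap\Lambda_S}\big[\|f_\lambda-f_*\|_1+16\beta(J_\lambda)\varepsilon\big],$$
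*and, if $f_*=f_{\lambda^*}$,*
$$|\hat\lambda-\lambda^*|_1\le\inf_{\lambda\in\Lambda_\varepsilon\cap\Lambda_S}\big[|\lambda-\lambda^*|_1+32\beta^2(J_\lambda)\varepsilon\big].$$

For the $L_2$ version, assume as in [5] that $\|f_u\|_2\le B(J)\|f_u\|_1$ for $u\in C_J$. Put
$$B_d=\max_{|J|\le d}B(J),\qquad b_d=\max_{|J|\le d}\beta_2(J),\qquad K_d=\sup_{|v|_2\le1,\ d(v)\le d}\|f_v(X)\|_{\psi_1}.$$

**Theorem 2.** *Let $C\ge24$, and let $d$ be an integer with $1\le d\le N/e$ and*
$$CB_db_dK_d\sqrt{\frac{Ad\log(N/d)}{n}}\le\frac14. \tag{2}$$
*With probability at least $1-(N/d)^{-6Ad}$, every feasible $\lambda$ with $p:=d(\lambda)\le d$ satisfies*
$$\|f_{\hat\lambda}-f_\lambda\|_2\le16B_p^2b_p\sqrt p\,\varepsilon,\qquad |\hat\lambda-\lambda|_2\le16\sqrt2\,B_p^2b_p^2\sqrt p\,\varepsilon. \tag{3}$$
*With probability at least $1-N^{-A}$,*
$$\|f_{\hat\lambda}-f_*\|_2\le\inf\big[\|f_\lambda-f_*\|_2+16B_p^2b_p\sqrt p\,\varepsilon\big]$$
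*and, if $f_*=f_{\lambda^*}$,*
$$|\hat\lambda-\lambda^*|_2\le\inf\big[|\lambda-\lambda^*|_2+16\sqrt2\,B_p^2b_p^2\sqrt p\,\varepsilon\big].$$
*Both infima are over $\lambda\in\Lambda_\varepsilon$ with $p=d(\lambda)\le d$.*

Taking $d$ to be the sparsity level $\bar d$ of [5] gives Theorem 2 of that paper, with three small improvements.

- The original uses $b_{2d}$ and $b_{2p}$ where we use $b_d$ and $b_p$.
- It has $32$ where we have $16\sqrt2$.
- Its failure probability $\big(5^d\binom N{\le d}\big)^{-A}$ is larger than ours, because $5^d\binom N{\le d}\le(5eN/d)^d\le(N/d)^{4d}$.

## 2. Previous proofs and what is new

The difficulty in both theorems is to bound the empirical norm of $f_u$ from below, uniformly in $u$. Koltchinskii [5] (see also [6, Chapter 7]) does this in three stages. He symmetrizes an exponential moment of the empirical process, applies the Ledoux–Talagrand contraction theorem [8, Theorem 4.12], and runs the proof of Bernstein's inequality on the resulting Rademacher sums.

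For Theorem 2 he also splits $u$ into blocks of decreasing coordinates and takes a $1/2$-net in each sparse Euclidean ball. An iterated Minkowski sum then places each ball in a multiple of the convex hull of its net, an argument related to [12].

Later lower bounds for empirical norms use PAC-Bayesian smoothing and a transfer principle [13], truncation and Rademacher averages [14], or the small-ball method [4, 7]. They allow heavier tails. However, they assume a small-ball condition or an equivalence of moments, and Theorem 1 assumes neither.

Contraction for plain expectations has short proofs (see, for example, [11]). To reach the probability $1-N^{-A}$ from that version, one still needs symmetrization and a concentration inequality for the supremum of an unbounded process. To my knowledge, the argument of [5] has remained the simplest proof of the theorems at full strength.

The contribution of this paper is a proof that imports none of these tools.

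| Task | Proof in [5] | Proof here |
|---|---|---|
| Uniform lower bound | Symmetrization, contraction theorem, Bernstein's argument | One induction (Lemma 3) |
| Reduction to a finite set in Theorem 2 | Blocks, nets, volume bound, Minkowski sums | One rounding formula (Lemma 4) |

Up to constants, Lemma 3 is the one-sided half of [5, Lemma 4]. The new part is its proof, which has no ghost sample, no Rademacher process and no case analysis. Its ingredients have classical sources: the Jensen step is the idea behind symmetrization, and proofs of contraction also remove one variable at a time. The saving comes from treating only the lower deviation and only the absolute value. The comparison then reduces to the one-line inequality (7), and a linear term in the exponent lets the induction run on the original sample.

The deterministic part of the argument is that of [3, 5]. The rounding formula is Madow's systematic sampling [10]; see [2, 9] for related uses of sparse convex representations and random rounding. Inequality (11) is a case of a lemma of Cai and Zhang [1, Lemma 5.3]. These citations are for credit only, as everything needed is proved below.

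## 3. The induction

If $\|\eta\|_{\psi_1}\le1$ and $|s|\le1$, the exponential series gives
$$\mathbb Ee^{s\eta}\le1+s\,\mathbb E\eta+s^2\,\mathbb E(e^{|\eta|}-1)\le1+s\,\mathbb E\eta+s^2. \tag{4}$$
In particular, $\mathbb E\cosh(s\eta)\le e^{s^2}$ and $\mathbb Ee^{s(\eta-\mathbb E\eta)}\le e^{s^2}$.

**Lemma 3.** *Let $V\subset\mathbb R^N$ be finite and nonempty, and let $\kappa,s>0$. Suppose that $\|f_v(X)\|_{\psi_1}\le\kappa$ for all $v\in V$. Then, with probability at least $1-|V|e^{-ns^2}$,*
$$\Pi|f_u|\le\Pi_n|f_u|+4\kappa s\qquad\text{for all }u\in T:=\operatorname{conv}V. \tag{5}$$

*Proof.* Since $\Pi|f_u|\le\kappa$ on $T$, we may assume $s\le1$. Put
$$H_i=\frac s\kappa\big(h_1(X_i),\dots,h_N(X_i)\big),\qquad m(u)=\mathbb E|\langle u,H_1\rangle|.$$
For $z\in\mathbb R^N$ and $0\le j\le n$, define
$$Z_j(z)=\max_{u\in T}\ \exp\Big(\langle u,z\rangle+\frac12\sum_{i\le j}\big(m(u)-|\langle u,H_i\rangle|\big)\Big).$$
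We prove by induction on $j$ that
$$\mathbb EZ_j(z)\le e^{js^2}\sum_{v\in V}e^{\langle v,z\rangle}\qquad\text{for every }z. \tag{6}$$
For $j=0$ this holds because a linear function on $T$ attains its maximum in $V$.

Let $j\ge1$ and fix $H_1,\dots,H_{j-1}$. Let $w(u)$ be the exponent in $Z_{j-1}(z)$, and let $\ell(u)=\langle u,H_j\rangle$. For a continuous function $g$ on $T$, put $G(g)=\max_Te^{w+g}$. The functional $G$ is convex and increasing.

The number $G(|\ell|)$ equals the larger of $G(\ell)$ and $G(-\ell)$, while $G(-|\ell|)$ is at most the smaller. Hence
$$G(|\ell|)+G(-|\ell|)\le G(\ell)+G(-\ell). \tag{7}$$

Write $\mathbb E_j$ for expectation over $H_j$, so that $m=\mathbb E_j|\ell|$. Convexity, Jensen's inequality and (7) give, in that order,
$$
\begin{aligned}
\mathbb E_jZ_j(z)=\mathbb E_j\,G\Big(\frac{m-|\ell|}2\Big)
&\le\tfrac12\,\mathbb E_j\big[G(m)+G(-|\ell|)\big]\\
&\le\tfrac12\,\mathbb E_j\big[G(|\ell|)+G(-|\ell|)\big]\\
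&\le\tfrac12\,\mathbb E_j\big[Z_{j-1}(z+H_j)+Z_{j-1}(z-H_j)\big].
\end{aligned}
$$
Now integrate over $H_1,\dots,H_{j-1}$, which are independent of $H_j$. The induction hypothesis at the points $z\pm H_j$ yields
$$\mathbb EZ_j(z)\le e^{(j-1)s^2}\sum_{v\in V}e^{\langle v,z\rangle}\,\mathbb E\cosh\langle v,H_j\rangle .$$
By (4), each expectation on the right is at most $e^{s^2}$. This proves (6).

Finally, the exponent in $Z_n(0)$ is $\frac{ns}{2\kappa}(\Pi|f_u|-\Pi_n|f_u|)$. So if (5) fails, then $Z_n(0)>e^{2ns^2}$. By (6) and Markov's inequality, this has probability at most $|V|e^{-ns^2}$. ∎

## 4. Proof of Theorem 1

**Two deterministic facts.** Let $\lambda$ be feasible, and put $J=J_\lambda$ and $u=\hat\lambda-\lambda$. By minimality of $\hat\lambda$,
$$|\lambda|_1\ge|\lambda+u|_1\ge|\lambda|_1-|u_J|_1+|u_{J^c}|_1,$$
so $u\in C_J$. Subtracting the constraints for $\hat\lambda$ and $\lambda$ gives $|\Pi_n(f_uh_k)|\le2\varepsilon$ for every $k$. Hence $\Pi_nf_u^2=\sum_ku_k\Pi_n(f_uh_k)\le2\varepsilon|u|_1$. In summary,
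$$|u|_1\le2|u_J|_1,\qquad \Pi_n|f_u|\le\sqrt{2\varepsilon|u|_1}. \tag{8}$$

**The bounds (1).** Apply Lemma 3 with $V=\{\pm e_1,\dots,\pm e_N\}$, $\kappa=K$ and $s=2r$. The convex hull of $V$ is the unit $\ell_1$ ball. By homogeneity,
$$\|f_u\|_1\le\Pi_n|f_u|+8Kr|u|_1\qquad\text{for all }u\in\mathbb R^N, \tag{9}$$
except on an event of probability at most $2N^{1-4A}\le N^{-A}/2$.

Suppose (9) holds and $\lambda\in\Lambda_S$ is feasible. Put $u=\hat\lambda-\lambda$, $a=\|f_u\|_1$ and $\beta=\beta(J_\lambda)$. By (8), $|u|_1\le2\beta a$. Then (8), (9) and the definition of $\Lambda_S$ give
$$a\le2\sqrt{\varepsilon\beta a}+16Kr\beta a\le2\sqrt{\varepsilon\beta a}+a/2 .$$
Thus $a\le16\beta\varepsilon$ and $|u|_1\le32\beta^2\varepsilon$, which is (1).

**The oracle bounds.** Fix $\lambda\in\Lambda_\varepsilon$ and $k$. The variables $\eta_i=(f_\lambda(X_i)-Y_i)h_k(X_i)$ are i.i.d. with mean $\Pi((f_\lambda-f_*)h_k)$. Put $\tau=\|\eta_1\|_{\psi_1}$. The definition of $\Lambda_\varepsilon$ and the triangle inequality give $|\mathbb E\eta_1|+8r\tau\le\varepsilon$.

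If $\tau=0$, the $k$-th constraint holds almost surely. Otherwise, apply (4) to $\eta_i/\tau$ with $s=\pm r$. By Markov's inequality,
$$\mathbb P\Big(\Big|\frac1n\sum_i\eta_i-\mathbb E\eta_1\Big|>8r\tau\Big)\le2e^{nr^2-8nr^2}=2N^{-7A}.$$
Summing over $k$, we get
$$\mathbb P(\lambda\text{ is not feasible})\le2N^{1-7A}\le N^{-A}/16. \tag{10}$$

If $\Lambda_\varepsilon\cap\Lambda_S$ is empty, there is nothing more to prove. Otherwise, choose a deterministic minimizing sequence for either infimum in the theorem. By (10) and Fatou's lemma, infinitely many of its terms are feasible with probability at least $1-N^{-A}/16$. If (9) also holds, apply (1) and the triangle inequality to those terms and pass to the limit. This gives the corresponding oracle bound.

The total failure probability is at most $(\frac12+\frac1{16}+\frac1{16})N^{-A}<N^{-A}$. ∎

## 5. Proof of Theorem 2

We apply Lemma 3 to a different finite set:
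$$V_d=\big\{y/\sqrt d:\ y\in\mathbb Z^N,\ |y|_1\le d,\ |y|_2\le2\sqrt d\big\}.$$
Each $v\in V_d$ has $d(v)\le d$ and $|v|_2\le2$, so $\|f_v(X)\|_{\psi_1}\le2K_d$.

**Lemma 4.** *Let $1\le d\le N/e$. Then $|V_d|\le(N/d)^{3d}$, and $\operatorname{conv}V_d$ contains every $u$ with $|u|_2\le1$ and $|u|_1\le\sqrt d$.*

*Proof.* An integer vector with $|y|_1\le d$ is an unordered sum of $d$ elements of $\{0,\pm e_1,\dots,\pm e_N\}$, with repetition allowed. Since $2N+d\le eN$,
$$|V_d|\le\binom{2N+d}{d}\le(e^2N/d)^d\le(N/d)^{3d}.$$

Given $u$, put $x=\sqrt d\,u$ and $S_k=\sum_{j\le k}|x_j|$, so that $S_0=0$ and $S_N\le d$. Let $U$ be uniform on $[0,1)$, and set
$$y_k=\operatorname{sign}(x_k)\big(\lfloor S_k+U\rfloor-\lfloor S_{k-1}+U\rfloor\big).$$
Since $\mathbb E\lfloor t+U\rfloor=t$ for all real $t$, we have $\mathbb Ey=x$. The sum of the $|y_k|$ telescopes to $\lfloor S_N+U\rfloor\le d$. In particular, $y$ has at most $d$ nonzero coordinates. Each satisfies $|y_k|\le|x_k|+1$, so $|y|_2\le|x|_2+\sqrt d\le2\sqrt d$.

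Thus $y/\sqrt d$ takes values in $V_d$ and has mean $u$. ∎

*Proof of Theorem 2.* Put $\rho=\sqrt{Ad\log(N/d)/n}$. Apply Lemma 3 with $V=V_d$, $\kappa=2K_d$ and $s=3\rho$. By Lemma 4 and homogeneity,
$$\|f_u\|_1\le\Pi_n|f_u|+24K_d\,\rho\,\max\big(|u|_2,\ |u|_1/\sqrt d\big)\qquad\text{for all }u\in\mathbb R^N,$$
except on an event of probability at most $(N/d)^{3d-9Ad}\le(N/d)^{-6Ad}$. Suppose this inequality holds.

Let $\lambda$ be feasible with $p=d(\lambda)\le d$. If $p=0$, then $\hat\lambda=\lambda=0$, so assume $p\ge1$. Put $u=\hat\lambda-\lambda$ and $a=\|f_u\|_2$. By (8) and the Cauchy–Schwarz inequality,
$$|u|_1\le2\sqrt p\,|u_{J_\lambda}|_2\le2\sqrt p\,b_pa .$$

Let $I$ index the $p$ coordinates of $u$ that are largest in absolute value. Since $u\in C_{J_\lambda}$, we also have $u\in C_I$. With $\mu=\min_{i\in I}|u_i|$,
$$|u_{I^c}|_2^2\le\mu|u_{I^c}|_1\le\mu|u_I|_1\le|u_I|_2^2 . \tag{11}$$
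Therefore $|u|_2\le\sqrt2\,|u_I|_2\le\sqrt2\,b_pa$.

It follows that $\max(|u|_2,|u|_1/\sqrt d)\le2b_pa$. Using (8) and (2), we obtain
$$\frac a{B_p}\le\|f_u\|_1\le2\sqrt{\varepsilon\sqrt p\,b_pa}+48K_d\rho\,b_pa\le2\sqrt{\varepsilon\sqrt p\,b_pa}+\frac a{2B_p}.$$
Hence $a\le16B_p^2b_p\sqrt p\,\varepsilon$. Together with $|u|_2\le\sqrt2\,b_pa$, this proves (3).

The function $t\log(N/t)$ increases on $[1,N/e]$, so $(N/d)^{-6Ad}\le N^{-6A}\le N^{-A}/2$. The two oracle bounds now follow from (3) and (10) by taking minimizing sequences, exactly as at the end of Section 4. ∎

## 6. The Gaussian case

The introduction of [5] highlights a consequence for Gaussian dictionaries (its Proposition 1). Lemma 4 also gives a short derivation of this.

Let $\delta_d$ be the least $\delta\ge0$ such that $(1-\delta)|v|_2\le\|f_v\|_2\le(1+\delta)|v|_2$ whenever $d(v)\le d$. The statement in [5] assumes that $\delta_{3d}$ is below a suitable absolute constant. We need this only for $\delta_{2d}\le\delta_{3d}$.

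**Corollary 5.** *There is an absolute constant $C'$ with the following property. Let $(h_k(X))_{k\le N}$ be a centred Gaussian vector, $\xi\sim N(0,\sigma^2)$ and $f_*=f_{\lambda^*}$. Suppose that $1\le d\le N/e$, $d(\lambda^*)\le d$, $\delta_{2d}\le1/100$, and*
$$C'\sqrt{\frac{Ad\log(N/d)}n}\le\frac14,\qquad \varepsilon\ge C'\sigma r\max_k\|h_k\|_2 .$$
*Then $|\hat\lambda-\lambda^*|_2\le72\sqrt{d(\lambda^*)}\,\varepsilon$ with probability at least $1-N^{-A}$.*

*Proof.* Consider the symmetric bilinear form $Q(v,w)=\Pi(f_vf_w)-\langle v,w\rangle$. On any $2d$ coordinates, its operator norm is at most $1.01^2-1<1/32$. So $|Q(v,w)|\le1/8$ for $v,w\in V_d$, and by bilinearity also for $v,w\in\operatorname{conv}V_d$.

Let $|J|\le d$, $u\in C_J$ and $|u|_2=1/2$. Then $|u|_1\le\sqrt d$, so $u\in\operatorname{conv}V_d$ by Lemma 4. Hence $\|f_u\|_2^2\ge\frac14-\frac18=|u|_2^2/2$, which shows that $b_d\le\sqrt2$.

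For a centred Gaussian vector we may take $B(J)=\sqrt{\pi/2}$. There are also absolute constants $c_1,c_2$ such that
$$\|f_v(X)\|_{\psi_1}=c_1\|f_v\|_2,\qquad \|\xi h_k(X)\|_{\psi_1}=c_2\sigma\|h_k\|_2 .$$
In particular, $K_d\le1.01c_1$. Take $C=24$ and $C'=24\max(1,\ 1.01\sqrt\pi\,c_1,\ c_2)$. Then $r\le1$, condition (2) holds, and $\lambda^*\in\Lambda_\varepsilon$. Put $\lambda=\lambda^*$ in the last bound of Theorem 2, and note that $16\sqrt2\,\pi<72$. ∎
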